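\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}\newcommand{\cW}{\mathcal W}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Basis-independent kinetics of multi-mode Bose-Einstein condensates:\\ a master equation with error bounds and its laser limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the second order kinetic theory of a multi-mode Bose gas from the $N$-body Schr\"odinger equation, with no decoupling, Markov or Popov approximation. The atoms occupy a trap of finite depth, interact with strength $\e/N$, and may start in any state of the bound levels. The reduced state of these levels, which may be degenerate or equally spaced, obeys an explicit Lindblad equation up to a trace-norm error of order $\e N(1+\e^2t)$. For non-resonant levels, the populations obey Bose-enhanced rate equations over the collisional time $t\sim\e^{-2}$ with an error of order $\e$, uniformly in $N$. The orders $\e N$ and $\e$ are optimal. The same rate equations hold in every weakly dressed basis, and for large $N$ they become laser equations of third order in the mode intensities. We also obtain the distribution of the delay after which an empty ground level becomes macroscopically occupied.
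\end{abstract}
\maketitle

\section{Introduction}

Kinetic descriptions of a trapped Bose gas are usually obtained by closing an exact hierarchy by hand. One either treats the high-lying modes as a reservoir \cite{GZ,Stoof,Anglin}, or factorizes higher correlations in the equations for mean fields and their fluctuations \cite{Walser,ZNG}; see \cite{Review} for a review. The few-mode master equations for evaporatively pumped atom lasers \cite{Holland,Wiseman} are of the first kind. These theories come with no bound on their error, which makes it hard to decide which of their terms are physical.

Proukakis and Lambropoulos \cite{PL} examined this question for a weakly interacting condensate spread over several bare trap levels. Using Wick decoupling and the Markov and Popov approximations, they obtained second order rate equations for three levels. These resemble the intensity equations of a two-mode laser \cite{Lamb}, apart from an extra term $|z_0|^2|z_1|^4$ in the condensate amplitudes $z_i$. They argued that this term disappears in a basis dressed by the mean field, so that the kinetic equations depend on the basis. Their treatment gives no time of validity, and several of its coefficients are divergent time integrals, because all the levels are discrete.

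Controlled derivations exist in neighbouring situations. The weak coupling limit of Davies \cite{Davies} applies to a fixed small system coupled to an ideal reservoir. For the nonlinear Schr\"odinger equation in a finite well, intensity equations and selection of the ground state were established by Soffer and Weinstein \cite{SW} and by Tsai and Yau \cite{TY}. Chen and Mezher \cite{CM} recently derived a cascade for bosons coupled to radiation. References \cite{SW,TY,CM} all start from a mean field equation. The general estimates linking such an equation to the $N$-body problem \cite{MF} grow like $e^{C\e t}$, so they reach the collisional time $\e^{-2}$ only if $N$ is exponentially large in $1/\e$. The time-independent estimate of Dietze and Lee \cite{DL} excludes bound states. Chen and Hott \cite{CH} start from the many-body problem and obtain collision terms as small corrections to Hartree-Fock-Bogoliubov dynamics, over times logarithmic in $N$.

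Here we follow the $N$-body dynamics for long enough that collisions transfer a finite fraction of the atoms. We take a trap of finite depth, so that the uncondensed third level of \cite{PL} becomes the continuum of escaping atoms. These atoms keep interacting with each other and with the trapped ones. To our knowledge, no earlier derivation of such rate equations holds on this time scale uniformly in $N$.

In Sec.~II we eliminate the unbound modes and prove the master equation, with the supporting estimates given in Appendices A and B. Section~III and Appendix C deduce the equations for the density matrix and the populations. We then discuss the laser analogy, including start-up from spontaneous collisions (Sec.~IV\,A), and show that the result does not depend on the dressing of the basis (Sec.~IV\,B).

\section{Equations of Motion without Decoupling}

\subsection{System and Notation}

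We use units $\hbar=2m=1$ in three dimensions, and consider $N\ge1$ bosons with
\begin{equation}
H=\sum_j h_j+\frac{\e}{N}\sum_{i<j}v(r_i-r_j),\qquad h=-\nabla^2+U(r),\qquad 0<\e\le1 .
\end{equation}
The parameter $\e$ measures the interaction energy per atom. If $\Psi(r)$ denotes the Bose field divided by $\sqrt N$, the interaction is $\e NW$ with
\begin{equation}
W=\tfrac12\iint v(r-r')\,\Psi^\dag(r)\Psi^\dag(r')\Psi(r')\Psi(r).
\end{equation}
This also defines $H$ for other atom numbers. Put $\theta(r)=(1+r^2)^{-1}$ and $d(t)=(1+|t|)^{-3/2}$. We make three assumptions.

\begin{itemize}
\item[(a)] The potential $v$ is real, even, bounded and integrable. The trap $U$ is a real Schwartz function, and zero is neither an eigenvalue nor a resonance of $h$.
\end{itemize}
Then $h$ has finitely many bound levels $\omega_0\le\dots\le\omega_{K-1}<0$, with real, bounded, exponentially decaying orbitals $\phi_i$. Let $p$ project onto them, and let $q=1-p$.
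\begin{itemize}
\item[(b)] No collision ends exactly at threshold: $\omega_i+\omega_j-\omega_k\ne0$ for all $i,j,k$.
\item[(c)] The normalized initial state satisfies $\|\theta(r_1)^{-1}q_1\psi(0)\|\le C_0\e$.
\end{itemize}
Subscripts on $h,p,q,v,\theta$ label atoms. Every state of the bound modes satisfies (c), however strongly correlated it is. Mixtures, such as thermal states of these modes, follow by linearity. Constants $C$, including those implied by $O(\cdot)$, depend only on $U$, $v$ and $C_0$.

We use two known consequences of (a). The first is the dispersive estimate \cite{Disp}
\begin{equation}
\|e^{-ith}qf\|_{L^\infty}\le C|t|^{-3/2}\|f\|_{L^1}. \label{disp}
\end{equation}
The second is that the spectral density $\av{f,\delta(h-E)qg}$ is smooth in $E>0$ for rapidly decreasing $f$ and $g$ \cite{JK}.

We split the field into bound and unbound parts,
\begin{equation}
\Psi(r)=\sum_i\phi_i(r)b_i+c(r),\qquad [b_i,b_j^\dag]=\delta_{ij}/N,\qquad \hat n_i=Nb_i^\dag b_i .
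\end{equation}
By an \emph{observable} $A$ we mean an operator on the bound modes that conserves their total number, and we write $\av{A}_t=\av{\psi(t),A\psi(t)}$. Let $\delta,\delta'$ run over the maps $N[b_i,\cdot\,]$ and $N[b_i^\dag,\cdot\,]$, which act as derivatives with respect to the mode amplitudes. Errors will be measured by
\begin{equation}
|A|_1=\max\|\delta A\|,\qquad |A|_2=|A|_1+\max\|\delta\delta'A\| .
\end{equation}
Norms of bound-mode operators are taken between states with at most $M$ atoms. Estimating a product with a polynomial in $b,b^\dag$ may raise $M$ by its degree. This happens a bounded number of times, so we leave it implicit. In final statements $M=RN$, with $R$ an absolute constant.

\subsection{Elimination of the Unbound Modes}

Write $\Psi(r)\Psi(r')=Z+Z'$, where $Z=\sum_{ij}\phi_i(r)\phi_j(r')b_ib_j$. Then
\begin{equation}
W=W_b+\sum_\mu\big(c_\mu^\dag B_\mu+B_\mu^\dag c_\mu\big)+W',\qquad
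W_b=\tfrac12\iint vZ^\dag Z,\qquad W'=\tfrac12\iint vZ'^\dag Z' . \label{split}
\end{equation}
The channels $\mu$ are of two types, both with $i\le j$. In a channel $\mu=(k;ij)$ one atom leaves the bound levels:
\begin{equation}
B_\mu=b_k^\dag b_ib_j,\quad E_\mu=\omega_i+\omega_j-\omega_k,\quad c_\mu=\int u_\mu c,\quad
u_\mu=\frac{\phi_j\,v*(\phi_k\phi_i)+\phi_i\,v*(\phi_k\phi_j)}{1+\delta_{ij}} .
\end{equation}
In a channel $\mu=(ij)$ two atoms leave:
\begin{equation}
B_\mu=b_ib_j,\quad E_\mu=\omega_i+\omega_j,\quad c_\mu=\iint u_\mu\, c(r)c(r'),\quad
u_\mu=v(r-r')\frac{\phi_i(r)\phi_j(r')+\phi_j(r)\phi_i(r')}{2(1+\delta_{ij})} .
\end{equation}
For two channels of the first or of the second type, respectively, define the memory kernel
\begin{equation}
m_{\mu\mu'}(\sigma)=\av{u_\mu,e^{-i\sigma h}qu_{\mu'}}\quad\text{or}\quad
\frac2N\av{u_\mu,e^{-i\sigma(h_1+h_2)}q_1q_2u_{\mu'}} .
\end{equation}
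For channels of different types put $m_{\mu\mu'}=0$. By Eq.~\eqref{disp}, the integrals $\kappa_{\mu\mu'}=\int_0^\infty e^{i\sigma E_{\mu'}}m_{\mu\mu'}(\sigma)\,d\sigma$ converge absolutely.

Two estimates take the place of the usual approximations. First, although a finite fraction of the gas may escape, few unbound atoms are ever found within range of a collision. With $w=|v|^{1/2}$, Appendix A shows that for all $t\geq0$
\begin{equation}
\|w(r-r')\phi_i(r')c(r)\psi(t)\|+\|w(r-r')c(r)c(r')\psi(t)\|\le C\e , \label{few}
\end{equation}
where the norms include integration over $r$ and $r'$. Second, the unbound field follows the bound modes adiabatically. If $X$ is a bound-mode operator that removes as many atoms as $B_\mu$ does, Appendix B shows that
\begin{equation}
\Big|\Big\langle X\psi(t),\Big(c_\mu+i\e\sum_{\mu'}\kappa_{\mu\mu'}B_{\mu'}\Big)\psi(t)\Big\rangle\Big|
\le C\|X\|\big(\e^2+\e d(t)\big). \label{slave}
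\end{equation}

Now insert Eq.~\eqref{split} into $d\av{A}_t/dt=i\av{[H,A]}_t$, and recall that $A$ commutes with $c$ and $c^\dag$. Each term of $\av{N[W',A]}_t$ is a matrix element of an operator of norm $O(|A|_1)$ between two of the vectors in Eq.~\eqref{few}. It is therefore $O(\e^2|A|_1)$. To the terms $\av{N[B_\mu^\dag,A]c_\mu}_t$ and $\av{c_\mu^\dag N[B_\mu,A]}_t$ we apply Eq.~\eqref{slave}, with $X=N[A^\dag,B_\mu]$ and $X=N[B_\mu,A]$ respectively. The result is
\begin{equation}
\frac{d}{dt}\av{A}_t=\av{\cM A}_t+O\big(|A|_1[\e^3+\e^2d(t)]\big),\qquad \cM=\cH+\e\cW+\e^2\cG , \label{closed}
\end{equation}
where $\cH A=i[\sum_i\omega_i\hat n_i,A]$, $\cW A=iN[W_b,A]$ and
\begin{equation}
\cG A=N\sum_{\mu\mu'}\Big(\kappa_{\mu\mu'}[B_\mu^\dag,A]B_{\mu'}+\kappa_{\mu\mu'}^*B_{\mu'}^\dag[A,B_\mu]\Big).
\end{equation}

\subsection{The Master Equation}

Equation \eqref{closed} is closed, but still contains rapidly oscillating terms. Write $W_b=\sum_\Omega W_\Omega$, where $W_\Omega$ raises the bare energy by $\Omega$. For $E_\mu=E_{\mu'}$, write $\kappa_{\mu\mu'}=\frac12\Gamma_{\mu\mu'}+i\Lambda_{\mu\mu'}$ with Hermitian matrices $\Gamma$ and $\Lambda$. Then $\Gamma$ vanishes except on the \emph{open} channels, namely those $(k;ij)$ with $E_\mu>0$. There it is the positive semidefinite matrix
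\begin{equation}
\Gamma_{\mu\mu'}=2\pi\av{u_\mu,\delta(h-E_\mu)qu_{\mu'}} .
\end{equation}
With a prime restricting sums to $E_\mu=E_{\mu'}$, define the Lindblad generator
\begin{align}
\cL A&=i[H_{\rm eff},A]+\e^2N{\sum_{\mu\mu'}}'\Gamma_{\mu\mu'}\Big(B_\mu^\dag AB_{\mu'}-\tfrac12\{B_\mu^\dag B_{\mu'},A\}\Big), \label{L}\\
H_{\rm eff}&=\sum_i\omega_i\hat n_i+\e NW_0+\e^2N\bigg(\sum_{\Omega\ne0}\frac{N[W_\Omega,W_{-\Omega}]}{2\Omega}+{\sum_{\mu\mu'}}'\Lambda_{\mu\mu'}B_\mu^\dag B_{\mu'}\bigg).
\end{align}

\medskip
\noindent\textbf{Theorem.} \emph{Under assumptions} (a)--(c)\emph{, for all $N\ge1$, $0<\e\le1$, $t\ge0$ and every observable $A$,}
\begin{equation}
\big|\av{A}_t-\av{e^{t\cL}A}_0\big|\le C\e(1+\e^2t)\sup_{0\le s\le t}\Big(|e^{s\cL}A|_1+\e|e^{s\cL}A|_2\Big). \label{main}
\end{equation}

\noindent\emph{Proof.} We remove the oscillating terms by a Schrieffer-Wolff transformation \cite{SchW} followed by one averaging step.

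Call a map \emph{of first order} if it is a sum of number-conserving terms $A\mapsto P\,N[Q,A]\,P'$. Here $P,Q,P'$ are monomials in $b,b^\dag$, and the degrees, coefficients and number of terms are bounded independently of $N$. The maps $\cH$, $\cW$ and $\cG$ are of first order. For any such map $\cK$, the Leibniz rule gives
\begin{equation}
\|\cK A\|\le C|A|_1,\qquad |\cK A|_1\le C|A|_2 . \label{first}
\end{equation}
Let $\mathcal D=iN[Y,\cdot\,]$, with $Y$ a number-conserving polynomial. The commutator of $\mathcal D$ with the above term maps $A$ to
\[
(\mathcal DP)N[Q,A]P'+PN[\mathcal DQ,A]P'+PN[Q,A](\mathcal DP').
\]
This is again of first order, because $[b_i,b_j^\dag]=\delta_{ij}/N$. Taking $\mathcal D=\cH$ shows that every first order map splits into finitely many first order components $\cK_\Omega$ with $[\cH,\cK_\Omega]=i\Omega\cK_\Omega$. The frequencies $\Omega$ do not depend on $N$.

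Let $\cS=iN[S,\cdot\,]$, where $S=\sum_{\Omega\ne0}iW_\Omega/\Omega$ is Hermitian. Then $[\cH,\cS]=\cW_0-\cW$, and $e^{s\cS}$ preserves norms. For $A_s=e^{s\cS}A$ and $\delta=N[b,\cdot\,]$, with $b=b_i$ or $b_i^\dag$, we have
\[
\partial_s\,\delta A_s=\cS\,\delta A_s-N[\cS b,A_s].
\]
Since $\cS b$ is a normally ordered cubic polynomial, the last term is bounded by $C|A_s|_1$ without raising the cutoff $M$. Gr\"onwall's inequality gives $|e^{s\cS}A|_1\le C|A|_1$ for $|s|\le1$. Taylor's formula now yields
\begin{equation}
e^{-\e\cS}\cM e^{\e\cS}=\cH+\e\cW_0+\e^2\cK+\e^3\mathcal R,\qquad \cK=\cG+\tfrac12[\cW+\cW_0,\cS].
\end{equation}
The remainder consists of averages of $e^{-s\cS}\cK'e^{s\cS}$ with $\cK'$ of first order, so $\|\mathcal RA\|\le C|A|_1$.

The zero-frequency part of $\cG$ consists of the terms with $E_\mu=E_{\mu'}$, and gives the $\Gamma$ and $\Lambda$ terms of $\cL$. That of $\frac12[\cW+\cW_0,\cS]$ is $\sum_{\Omega\neq0}(i/2\Omega)[\cW_{-\Omega},\cW_\Omega]$, and gives the remaining second order term of $H_{\rm eff}$. Hence $\cL=\cH+\e\cW_0+\e^2\cK_0$.

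Put $\cJ=\sum_{\Omega\ne0}i\cK_\Omega/\Omega$ and $\cV=e^{\e\cS}(1+\e^2\cJ)$. As $[\cH,\cJ]=\cK_0-\cK$, we find
\begin{equation}
\cM\cV-\cV\cL=e^{\e\cS}\Big(\e^3[\cW_0,\cJ]+\e^4(\cK\cJ-\cJ\cK_0)+\e^3\mathcal R(1+\e^2\cJ)\Big).
\end{equation}
The map $[\cW_0,\cJ]$ is of first order. With $|A|=|A|_1+\e|A|_2$, Eq.~\eqref{first} therefore gives
\[
\|(\cM\cV-\cV\cL)A\|\le C\e^3|A|,\qquad \|\cV A-A\|\le C\e|A|,\qquad |\cV A|_1\le C|A| .
\]
By Eq.~\eqref{closed},
\[
\Big|\frac{d}{ds}\av{\cV e^{(t-s)\cL}A}_s\Big|\le C\big(\e^3+\e^2d(s)\big)\,|e^{(t-s)\cL}A| .
\]
Integrating over $0\le s\le t$ and removing $\cV$ at both ends proves Eq.~\eqref{main}. \hfill$\square$

\section{Kinetic Equations for Any Number of Levels}

From now on $\tau=\e^2t$ denotes time in collisional units.

\subsection{Evolution of the Density Matrix}

Let $\rho(t)$ be the exact reduced state of the bound modes. Let $\rho_{\cL}(t)$ be the state obtained from $\rho(0)$ by the master equation \eqref{L}. Both commute with the number of bound atoms, so observables suffice to compute their distance. The map $e^{s\cL}$ is a contraction, while $|A|_1\le CN\|A\|$ and $|A|_2\le CN^2\|A\|$. The theorem thus bounds the distance by $C(\e N+\e^2N^2)(1+\tau)$. As the distance never exceeds 2,
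\begin{equation}
{\rm Tr}\,\big|\rho(t)-\rho_{\cL}(t)\big|\le C\e N(1+\tau). \label{trace}
\end{equation}

This controls all populations, coherences and higher correlations, and requires nothing of the level spacings beyond (b). If three bound levels are equally spaced, the collision $1+1\leftrightarrow0+2$ considered in \cite{PL} belongs to $W_0$. It then acts coherently and at first order. The self and exchange collisions responsible for the divergent coefficients $\lambda_{ijji}$ of \cite{PL} also belong to $W_0$, and so enter through the unitary part of the evolution.

The order $\e N$ cannot be improved. Take $K=2$ and suppose that
\[
V=\iint(\phi_0\phi_1)(r)\,v(r-r')\,(\phi_0\phi_1)(r')\ne0 .
\]
Start from the Fock state $|N/2,N/2\rangle$, with $N\ge4$ even. Then $\rho_{\cL}$ stays diagonal in the Fock basis. At $t_*=\pi/[2(\omega_1-\omega_0)]$, the first Dyson term gives $\rho$ a matrix element between this state and $|N/2+2,N/2-2\rangle$, of modulus at least a constant times $|V|\e N$. The remaining Dyson terms are $O(\e^2N^2)$.

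\subsection{Evolution of the Populations}

For the populations, the restriction to small $\e N$ can be removed. Call the levels \emph{non-resonant} if
\begin{equation}
\omega_i+\omega_j+\omega_k=\omega_{i'}+\omega_{j'}+\omega_{k'} \label{NR}
\end{equation}
holds only when the two triples of indices agree up to order. This is automatic for $K=2$.

The operator $H_{\rm eff}$ is a polynomial of degree at most six that conserves both number and bare energy. For non-resonant levels it is therefore a function of the $\hat n_i$. In an open channel $\omega_k<\omega_i+\omega_j$, so $k\ne i,j$, and non-resonance implies that distinct open channels have distinct energies. Consequently $\cL f(\hat n)=\e^2(Lf)(\hat n)$ for any function $f$ of the populations, where
\begin{equation}
Lf(n)=\sum_{\mu\ \rm open}\gamma_\mu(n)\big[f(n+\nu_\mu)-f(n)\big],\qquad
\gamma_\mu(n)=\frac{\Gamma_{\mu\mu}}{N^2}(n_k+1)\,n_i\,(n_j-\delta_{ij}). \label{rate}
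\end{equation}
Here $\nu_\mu=e_k-e_i-e_j$, and $e_i$ are the unit vectors. The corresponding probabilities obey
\begin{equation}
\partial_\tau P(n,\tau)=\sum_{\mu\ \rm open}\big[\gamma_\mu(n-\nu_\mu)P(n-\nu_\mu,\tau)-\gamma_\mu(n)P(n,\tau)\big],\qquad P(n,0)=\av{n|\rho(0)|n}. \label{pauli}
\end{equation}

Let $\nabla_if(n)=N[f(n+e_i)-f(n)]$. Let $[f]$ be the largest modulus of the differences $\nabla_if$ and $\nabla_i\nabla_jf$ formed from points with $\sum_in_i\le M$. It is bounded uniformly in $N$ when $f$ is a smooth function of the fractions $n_i/N$. The identities
\[
N[b_i,f(\hat n)]=(\nabla_if)(\hat n)\,b_i,\qquad N[b_i^\dag,f(\hat n)]=-b_i^\dag\,(\nabla_if)(\hat n)
\]
give $|f(\hat n)|_2\le C[f]$. Appendix C shows that $[e^{\tau L}f]\le e^{C\tau}[f]$. The theorem now yields
\begin{equation}
\Big|\av{f(\hat n)}_t-\sum_nf(n)P(n,\tau)\Big|\le C\e\,e^{C\tau}[f]\qquad\text{for all }N\ge1 . \label{pop}
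\end{equation}

This order is also optimal. Take the two-level trap above, with $N\geq2$ atoms in the orbital $(\phi_0+e^{i\vartheta}\phi_1)/\sqrt2$. Applying Eq.~\eqref{closed} twice gives
\[
\av{\hat n_0/N}_{t_*}=\tfrac12+\e\int_0^{t_*}\av{e^{s\cH}\cW(\hat n_0/N)}_0\,ds+O(\e^2).
\]
The $e^{2i\vartheta}$ component of the integral is a fixed nonzero multiple of $V(1-1/N)$. For some $\vartheta$ the fraction thus changes at order $\e$, whereas Eq.~\eqref{pauli} changes it by $O(\e^2)$.

\section{Interpretation of the Kinetic Equations}

Throughout this section the levels are non-resonant.

\subsection{Comparison with Laser Theory}

\subsubsection{Intensity Equations}

For large $N$ the fractions $x_i=n_i/N$ play the part of mode intensities. Let $\Phi_\tau$ be the flow of
\begin{equation}
\frac{dx_l}{d\tau}=\sum_{\mu=(k;ij)\ \rm open}\Gamma_{\mu\mu}\,x_ix_jx_k\,(\delta_{lk}-\delta_{li}-\delta_{lj}). \label{laser}
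\end{equation}
It preserves the simplex $x_i\ge0$, $\sum_ix_i\le1$. Let $F$ have first and second derivatives bounded by one. Those of $F\circ\Phi_\tau$ are then $O(e^{C\tau})$ on the simplex. By Taylor's formula, $L$ acts on this function as the vector field \eqref{laser}, up to $O(e^{C\tau}/N)$. Integrating in time, as in the standard limit for density-dependent processes \cite{Kurtz}, and using Eq.~\eqref{pop}, we obtain
\begin{equation}
\big|\av{F(\hat n/N)}_t-\av{F(\Phi_\tau(\hat n/N))}_0\big|\le Ce^{C\tau}\Big(\e+\frac1N\Big). \label{ode}
\end{equation}
The limits $\e\to0$ and $N\to\infty$ may thus be taken together in any manner, and the gas need not start in a condensed state.

For two levels with $2\omega_1>\omega_0$, the only open channel is $(0;11)$. Writing $\Gamma$ for its rate constant, we have
\begin{equation}
\frac{dx_0}{d\tau}=\Gamma x_0x_1^2,\qquad \frac{dx_1}{d\tau}=-2\Gamma x_0x_1^2 . \label{two}
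\end{equation}
These equations are known for the nonlinear Schr\"odinger equation \cite{SW,TY}, and Eq.~\eqref{ode} derives them for the quantum gas. Their right-hand sides are the extra terms $\xi|z_0|^2|z_1|^4$ of \cite{PL}, including the ratio $\xi_{10}=-2\xi_{01}$.

The redistribution rate of \cite{PL} is recovered as well. Take independent displaced thermal modes with mean populations $N_i$ and amplitudes $z_i$. The factor in Eq.~\eqref{rate} then averages to
\[
\av{(\hat n_0+1)\hat n_1(\hat n_1-1)}=(N_0+1)\big(2N_1^2-|z_1|^4\big),
\]
which is their diagonal rate for an empty third level. Equation \eqref{pauli} shows how to continue when the state does not have this form.

\subsubsection{Start-up from Spontaneous Collisions}

Suppose that $\Gamma>0$ and that all atoms start in $\phi_1$. This is a fixed point of Eq.~\eqref{two}. If $U$ is even and $\phi_1$ is odd, even the full Hartree equation never populates $\phi_0$, because it conserves parity. In the quantum gas, the 1 in the factor $n_0+1$ starts the growth, as spontaneous emission does in a laser.

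Let $N\to\infty$ with $\e N\ln N\to0$, and set $t=(\ln N+s)/(\Gamma\e^2)$ with $s$ fixed. Then for $0<y<1/2$
\begin{equation}
{\rm Prob}\big(n_0\ge yN\text{ at time }t\big)\longrightarrow\exp\big(-e^{a(y)-s}\big),\qquad
a(y)=\ln\frac{y}{1-2y}+\frac{2y}{1-2y}. \label{delay}
\end{equation}

By Eq.~\eqref{trace}, it suffices to prove this for the process \eqref{pauli}. After $k$ jumps its state is $(k,N-2k)$. The time $\tau_m$ needed for $m=\lceil yN\rceil$ jumps is therefore given by
\[
\Gamma\tau_m=\sum_{k<m}\frac{\zeta_k}{k+1}+\sum_{k<m}\zeta_k\frac{g_k-1}{k+1},\qquad g_k=\frac{N^2}{(N-2k)(N-2k-1)},
\]
with independent unit exponential variables $\zeta_k$. The first sum is distributed as the maximum of $m$ such variables. After subtracting $\ln m$, its distribution function tends to $\exp(-e^{-s})$. The coefficients in the second sum are $O(1/N)$, so its variance tends to zero. Its mean tends to
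\[
\int_0^y\big[(1-2x)^{-2}-1\big]\frac{dx}{x}=a(y)-\ln y .
\]
Since $n_0\ge yN$ exactly when $\tau_m\le\tau$, Eq.~\eqref{delay} follows.

The fraction of atoms in the ground level thus remains random as $N\to\infty$, so no deterministic intensity equation can describe the onset. Delay statistics of this type are familiar from superradiance \cite{SF}.

\subsection{Relation to Dressed-Basis Theories}

A dressed description replaces $A$ by $\tilde A=e^{i\e NY}Ae^{-i\e NY}$. We allow any Hermitian $Y$ that is a finite sum of terms
\[
\int\Psi^\dag(r_1)\cdots\Psi^\dag(r_l)\;y_l(r_1,\dots,r_l;r_1',\dots,r_l')\;\Psi(r_l')\cdots\Psi(r_1') .
\]
The $l$-body operators $y_l$ may depend on $t$, $\e$, $N$ and the state, provided that $l$ and $\|y_l\|$ stay bounded. The case $l=1$ includes every set of orthonormal orbitals within $O(\e)$ of the bare ones, in particular those dressed by the Hartree or Hartree-Fock potential. The case $l=2$ includes number-conserving Bogoliubov pair dressing with amplitudes of order $\e$.

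Expand $N[Y,A]$ by the Leibniz rule. In each term one field is replaced by $N[\Psi(r),A]=\sum_i\phi_i(r)N[b_i,A]$, or by its counterpart for $\Psi^\dag$. The other fields are bounded, since $\int\|\Psi(r)\chi\|^2dr\le\|\chi\|^2$ on states with at most $N$ atoms. Hence $\|N[Y,A]\|\le C|A|_1$, with $C$ now depending also on the bounds for $Y$. On $N$-atom states it follows that
\begin{equation}
\|\tilde A-A\|\le C\e|A|_1 .
\end{equation}

Equations \eqref{pop} and \eqref{ode} therefore hold for the dressed populations, \emph{with the same rates and the same order of error}. The gas may also be prepared in dressed orbitals $\tilde\phi_i$, because (c) holds whenever $\|\theta^{-1}(\tilde\phi_i-\phi_i)\|=O(\e)$.

For the present system this settles the question of basis dependence raised in \cite{PL}. The term $x_0x_1^2$ changes the fractions by an amount of order one in every basis of the above kind, so no such dressing removes it. A basis can hide this term only by moving a finite distance from the bare one, for instance by letting one orbital follow the whole time-dependent condensate wavefunction.

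\section{Conclusions}

We have shown that the second order kinetics of a weakly interacting gas in a finite well follows from the Schr\"odinger equation, with explicit finite coefficients. The full state of the bound modes obeys the master equation while $\e N(1+\e^2t)$ is small. For non-resonant levels, smooth functions of the population fractions obey the rate equations for every $N$, up to times that are a small multiple of $\e^{-2}\ln(1/\e)$. The laser analogy of \cite{PL} survives in a basis-independent form, in which the term of third order in the intensities is the leading one.

The proof has definite limits. It uses a bounded potential in mean field scaling, and so does not cover a contact interaction or the replacement of $v$ by a T-matrix. The unbound levels must be nearly empty at the start, which excludes pumping by an external thermal cloud. Finally, our estimate is uniform in $N$ for populations only. Controlling the relative phases over the collisional time when $\e N$ is large remains open.

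\appendix

\section{Bounds on the Unbound Atoms}

Put $\|\xi\|_*=\|\xi\|_{L^2}+\|\xi\|_{L^\infty}$. Equation \eqref{disp} for $|t|\ge1$, and unitarity for $|t|\le1$, give for multiplication operators $\xi,\xi'$
\begin{equation}
\|\xi e^{-ith}q\,\xi'\|\le C\|\xi\|_*\|\xi'\|_*\,d(t). \label{A1}
\end{equation}
The same holds for the free propagator without $q$. The bound is unchanged if $\xi$ and $\xi'$ are translated. They may therefore be functions of $r_1-r_j$, with the positions of the other atoms held fixed. This use of dispersion between pair potentials goes back to weak coupling scattering theory \cite{IO}.

We also need the two-body bound
\begin{equation}
\|w_{12}\,e^{-it(h_1+h_2)}q_1q_2\,w_{12}\|\le Cd(t),\qquad t\ge0. \label{A2}
\end{equation}
With $G(t)=e^{it(\nabla_1^2+\nabla_2^2)}$, write
\[
e^{-it(h_1+h_2)}=G(t)-i\int_0^tG(t-s)(U_1+U_2)e^{-is(h_1+h_2)}ds .
\]
In the first term use $q_1q_2=1-p_1-p_2q_1$. The operator $w_{12}G(t)w_{12}$ is $O(d(t))$ by free dispersion in the relative coordinate. The operators $w_{12}G(t)p_j$ are $O(d(t))$ by free dispersion of atom $j$, since $\theta^{-1}p$ is bounded.

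In the $U_1$ term, split $U_1$ into two factors of modulus $|U_1|^{1/2}$. Operators on atom 2 commute with these factors, so Eq.~\eqref{A1} gives
\[
\big\|w_{12}G(t-s)|U_1|^{1/2}\big\|\le Cd(t-s),\qquad
\big\||U_1|^{1/2}e^{-is(h_1+h_2)}q_1q_2w_{12}\big\|\le Cd(s).
\]
The $U_2$ term is the same. As $\int_0^td(t-s)d(s)\,ds\le Cd(t)$, Eq.~\eqref{A2} follows.

For a state $\chi$ of $N'\le N$ atoms, the function $r\mapsto c(r)\chi$ equals $\sqrt{N'/N}\,q_1\chi$. Write $H=h_1+H'+(\e/N)\sum_{j\ge2}v_{1j}$, where $H'$ is the full Hamiltonian of the other atoms. Apply Duhamel's formula with the last sum as the perturbation. The unitary evolution generated by $H'$ commutes with all operators on atom 1, and drops out of the norms. There are fewer than $N$ terms $v_{1j}$, and $d$ is integrable. Hence Eq.~\eqref{A1} gives, for all real $s$ and $\sigma$,
\begin{equation}
\|\xi e^{-i\sigma h}c\,e^{-isH}\chi\|\le\|\xi e^{-i(\sigma+s)h}c\chi\|+C\e\|\xi\|_*\|\chi\| . \label{A3}
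\end{equation}
Assumption (c) and Eq.~\eqref{A1} give the first bound below, and Eq.~\eqref{A3} then gives the second:
\begin{equation}
\|\xi e^{-ith}c\psi(0)\|\le C\e\|\xi\|_*d(t),\qquad
\sup_{\sigma,t}\|\xi e^{-i\sigma h}c\psi(t)\|\le C\e\|\xi\|_* . \label{A4}
\end{equation}
Taking $\sigma=0$ and $\xi=(|v|*\phi_i^2)^{1/2}$ bounds the first term of Eq.~\eqref{few}.

The second term is at most $\|w_{12}q_1q_2\psi(t)\|$. Apply Duhamel's formula with atoms 1 and 2 singled out, so that the perturbation is $(\e/N)[v_{12}+\sum_{j\ge3}(v_{1j}+v_{2j})]$. By Eq.~\eqref{A2}, the $v_{12}$ term contributes $O(\e/N)$. For $j\ge3$, the operator $e^{-ish_2}q_2$ commutes with $v_{1j}$, so
\[
\|w_{12}e^{-is(h_1+h_2)}q_1q_2v_{1j}\|\le\|w_{12}e^{-ish_1}q_1v_{1j}\|\le Cd(s).
\]
The same holds for $v_{2j}$, and together these terms contribute $O(\e)$. Replacing $v_{1j}$ by $\theta_1$ and using (c) shows that the initial term is $O(\e d(t))$. This proves Eq.~\eqref{few}.

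\section{Derivation of the Adiabatic Elimination}

Take $\|X\|=1$, and put $\chi=X\psi(t)$ and $\chi_\sigma=e^{i\sigma H}\chi$. According to the type of $\mu$, let $u^\sigma=e^{i\sigma h}qu_\mu$ or $e^{i\sigma(h_1+h_2)}q_1q_2u_\mu$. Correspondingly, let $c^\sigma=\int(u^{\sigma})^*c$ or $\iint(u^\sigma)^*cc$. Duhamel's formula reads
\begin{equation}
\av{\chi,c_\mu\psi(t)}=\av{\chi_t,c^t\psi(0)}-i\e\int_0^tI(\sigma)\,d\sigma,\qquad
I(\sigma)=\av{\chi_\sigma,N[c^\sigma,W]\psi(t-\sigma)} . \label{B1}
\end{equation}
The function $u_\mu$ decays exponentially in each argument, so the first term is $O(\e d(t))$ by Eq.~\eqref{A4}. We claim that
\begin{equation}
I(\sigma)=\sum_{\mu'}m_{\mu\mu'}(\sigma)\av{\chi_\sigma,B_{\mu'}\psi(t-\sigma)}+O(\e d(\sigma)). \label{B2}
\end{equation}
In proving this we use $\|wZ'\psi(t-\sigma)\|\le C\e$, which follows from Eq.~\eqref{few}.

\emph{One unbound atom.} The commutator gives
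\[
I(\sigma)=\iint v(r-r')\,\av{u^\sigma(r)\Psi(r')\chi_\sigma,(Z+Z')\psi(t-\sigma)} .
\]
By Eq.~\eqref{A1}, $\sup_{r'}\|w(\cdot-r')u^\sigma\|\le Cd(\sigma)$. The $Z'$ part is thus $O(\e d(\sigma))$ by the Cauchy-Schwarz inequality. In the $Z$ part, the bound component of $\Psi(r')$ gives exactly the sum in Eq.~\eqref{B2}. The component $c(r')$ gives at most
\[
C\sum_{ij}\|u^\sigma\phi_i\|_{L^1}\int|\phi_j(r')|\,\|c(r')\chi_\sigma\|\,dr'\le Cd(\sigma)\,\|\theta c\chi_\sigma\| .
\]
Since $X$ commutes with $c$, Eqs.~\eqref{A3} and \eqref{A4} give
\[
\|\theta c\chi_\sigma\|\le\|\theta e^{i\sigma h}c\psi(t)\|+C\e\le C\e ,
\]
as required.

\emph{Two unbound atoms.} Now
\[
N[c^\sigma,W]=\iint u^\sigma(r,r')^*\Big\{\frac{v(r-r')}{N}+2\int v(r-r'')\Psi^\dag(r'')\Psi(r'')\,dr''\Big\}\Psi(r)\Psi(r') .
\]
In the first term, $Z$ gives the sum in Eq.~\eqref{B2}. The part $Z'$ gives $O(\e d(\sigma))$, because $\|w_{12}u^\sigma\|\le Cd(\sigma)$. The second term vanishes for $N\le2$. Otherwise its matrix element is at most twice the modulus of
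\[
\av{u^\sigma\otimes\chi_\sigma,v_{13}\psi(t-\sigma)}
=\big\langle\theta_1^{-1}\theta_2^{-1}u_\mu\otimes\chi_\sigma,\;
(\theta_1e^{-i\sigma h_1}q_1v_{13})\;\theta_2e^{-i\sigma h_2}q_2\psi(t-\sigma)\big\rangle .
\]
The operator in parentheses is $O(d(\sigma))$ by Eq.~\eqref{A1}. The vector on which it acts is $O(\e)$ by Eq.~\eqref{A4}. This completes the proof of Eq.~\eqref{B2}.

\emph{Removal of the memory.} Fix $\mu'$, drop the channel labels, and define
\[
y(\sigma)=e^{-i\sigma E}\av{\chi,e^{-i\sigma H}Be^{i\sigma H}\psi(t)},\qquad
k(\sigma)=\int_\sigma^\infty e^{isE}m(s)\,ds .
\]
We have $[H,B]=-EB+\e N[W,B]$, and $\|N[W,B]\|\le C$ on $N$-atom states. Hence $|y|\le C$ and $|y'|\le C\e$. We show below that $|k(\sigma)|\le Cd(\sigma)$ for $\sigma\ge0$. Integration by parts then gives
\[
\int_0^te^{i\sigma E}m(\sigma)y(\sigma)\,d\sigma=k(0)y(0)-k(t)y(t)+\int_0^tky'\,d\sigma
=\kappa\av{\chi,B\psi(t)}+O(d(t)+\e).
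\]
Together with Eqs.~\eqref{B1} and \eqref{B2}, this is Eq.~\eqref{slave}.

For two unbound atoms $|m|\le Cd^2$, and the bound on $k$ is immediate. For one unbound atom it is a version of a decay estimate of Soffer and Weinstein \cite{SW99}, which we prove for completeness. By (b), the spectral density whose Fourier transform is $m$ is smooth near $E$; for $E<0$ it vanishes there. Multiply it by a smooth cutoff supported in this region and equal to one near $E$. The resulting part of $m$ decreases rapidly, and so does its contribution to $k$.

Let $\ell(\sigma)$ be $e^{i\sigma E}$ times the remaining part of $m$. Then $|\ell|\le Cd$, and the Fourier transform of $\ell$ vanishes near zero. Choose a Schwartz function $g$ with $\int g=1$ whose Fourier transform is supported so close to zero that $g*\ell=0$. The tail $\tilde k(\sigma)=\int_\sigma^\infty\ell$ then also satisfies $g*\tilde k=0$. Therefore
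\[
|\tilde k(\sigma)|\le\int|g(s)|\,|\tilde k(\sigma)-\tilde k(\sigma-s)|\,ds\le Cd(\sigma)\int|g(s)|(1+|s|)^{5/2}ds\le Cd(\sigma).
\]

\section{Smoothness of the Rate Equations}

Let $g=e^{\tau L}f$ and $\Delta_\mu g(n)=N[g(n+\nu_\mu)-g(n)]$. For a multi-index $\alpha$ with $|\alpha|=1$ or $2$, the discrete Leibniz rule gives
\begin{equation}
\partial_\tau\nabla^\alpha g(n)=L\nabla^\alpha g(n)+\sum_{\mu\ \rm open}\;\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}
\frac{\nabla^\beta\gamma_\mu(n)}{N}\,\big(\Delta_\mu\nabla^{\alpha-\beta}g\big)(n+\beta).
\end{equation}
Consider this equation on the set $n_i\ge0$, $\sum_in_i+|\alpha|\le M$. Jumps reduce the atom number and cannot make a population negative. The set is thus invariant, and $e^{\tau L}$ contracts the maximum norm on it.

The coefficients $\nabla^\beta\gamma_\mu/N$ are bounded uniformly in $N$. They vanish unless $n+\beta+\nu_\mu$ has non-negative entries. In that case the jump from $n+\beta$ can be made by removing two atoms and then adding one. The last factor is then a sum of three first or second differences of $g$, all formed from points with at most $M$ atoms. Consequently
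\[
[g(\tau)]\le[f]+C\int_0^\tau[g(s)]\,ds ,
\]
and Gr\"onwall's inequality gives $[e^{\tau L}f]\le e^{C\tau}[f]$.

\end{document}
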